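\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\mathbf e}_1}
\newcommand{\Di}[1]{{\mathcal D}^{1,2}(#1)}
\newcommand{\CS}{\mathfrak C(\Sigma)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Spectral asymptotics for a thin handle]{A short proof of the
sharp spectral asymptotics for domains with a thin handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let two half-spaces be joined by a tube whose section has size $\eps$.
Abatangelo, Felli and Terracini found the exact leading term, of order
$\eps^N$, in the variation of a simple Dirichlet eigenvalue and in the
squared energy norm of the variation of its eigenfunction. We give a
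short self-contained proof of both formulas, under weaker assumptions.
It consists of an algebraic identity, a weak compactness argument and a
cut-off, and it needs no correctors, resolvent estimates or blow-up
analysis. As an application, we recover the splitting of a resonant
double eigenvalue.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give an elementary proof of the main
theorem of Abatangelo, Felli and Terracini \cite{AFT}. That theorem
concerns a simple Dirichlet eigenvalue $\lambda_0$, with normalized
eigenfunction $u_0$, on a domain of $\R^N$ to which a handle with section
$\eps\Sigma$ is attached at a boundary point $\e$. It states that the
perturbed eigenvalue $\lambda_\eps$ satisfies
\[
\lambda_0-\lambda_\eps=
\Big(\frac{\partial u_0}{\partial\nu}(\e)\Big)^{2}\CS\,\eps^N+o(\eps^N),
\]
where $\CS>0$ depends on the section alone. By a separate argument, it
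is also shown in \cite{AFT} that $\int|\nabla(u_\eps-u_0)|^2dx$ has the
same expansion, $u_\eps$ being the perturbed eigenfunction.

We prove the two statements at once, working only with the difference
$u_\eps-u_0$. An exact identity expresses $\lambda_0-\lambda_\eps$ as the
energy of this difference minus a multiple of its mass. By compactness,
the mass is negligible. Consequently the energy is asymptotic to the
squared dual norm of the flux of $u_0$ through the junction, and this
norm is computed by scaling.

\subsection{The dumbbell}

Let $N\geq3$ and let $\Sigma\subset\R^{N-1}$ be nonempty, open and
bounded. Writing $x=(x_1,x')\in\R\times\R^{N-1}$ and $\e=(1,0,\dots,0)$,
we set, for $\eps>0$,
\[
D^-=\{x_1<0\},\quad D^+=\{x_1>1\},\quad
\mathcal C_\eps=[0,1]\times\eps\Sigma,\quad
\Omega^0=D^-\cup D^+,\quad \Omega^\eps=\Omega^0\cup\mathcal C_\eps .
\]
For an open set $\Omega\subseteq\R^N$, the space $\Di{\Omega}$ is the
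completion of $C^\infty_{\rm c}(\Omega)$ in the norm
$\|v\|=(\int|\nabla v|^2dx)^{1/2}$. Its elements are always extended by
zero to $\R^N$. We fix a weight $p$ with
\begin{equation}\label{eq:p}
p\geq0,\qquad p\in L^{N/2}(\R^N)\cap L^\infty(\R^N),
\end{equation}
and denote by $\sigma_p(\Omega)$ the set of eigenvalues
$\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$, listed with
multiplicity, of
\[
-\Delta u=\lambda pu\ \text{ in }\Omega,\qquad u\in\Di{\Omega}.
\]
This set is empty if $p=0$ a.e.\ in $\Omega$. An eigenfunction is called
\emph{normalized} if $\int pu^2dx=1$.

The \emph{compliance} of the section, introduced in \cite{AFT}, is
\begin{equation}\label{eq:compliance}
\CS=\max_{v\in\Di{\widetilde D}}
\Big(2\int_\Sigma v(1,x')\,dx'-\|v\|^2\Big)\in(0,+\infty),\qquad
\widetilde D=D^+\cup\big((-\infty,1]\times\Sigma\big).
\end{equation}

\subsection{Main results}

Assume that
\begin{equation}\label{eq:simple}
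\lambda_0\text{ is a simple eigenvalue on }D^+
\quad\text{and}\quad\lambda_0\notin\sigma_p(D^-).
\end{equation}
Then $\lambda_0=\lambda_{\bar k}(\Omega^0)$ for exactly one index
$\bar k$, and the eigenspace on $\Omega^0$ is spanned by a normalized
eigenfunction $u_0\in\Di{D^+}$. The odd reflection of $u_0$ across
$\{x_1=1\}$ solves an equation $-\Delta u=Vu$ with $V$ bounded. It
therefore belongs to $W^{2,q}_{\rm loc}$ for every $q<\infty$, so $u_0$ is
$C^1$ up to $\partial D^+$. Derivatives of $u_0$ on $\partial D^+$ are
taken from inside $D^+$.

\begin{Theorem}\label{t:values}
Assume \eqref{eq:p} and \eqref{eq:simple}, and let
$\lambda_\eps=\lambda_{\bar k}(\Omega^\eps)$. Then
\[
\lim_{\eps\to0^+}\frac{\lambda_0-\lambda_\eps}{\eps^N}
=\Big(\frac{\partial u_0}{\partial x_1}(\e)\Big)^{2}\CS .
\]
\end{Theorem}

\begin{Theorem}\label{t:functions}
In the same setting, let $u_\eps$ be a normalized eigenfunction on
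$\Omega^\eps$ for $\lambda_\eps$, with sign chosen so that
$\int pu_\eps u_0\,dx\geq0$. Then
\[
\lim_{\eps\to0^+}\frac{\|u_\eps-u_0\|^2}{\eps^N}
=\Big(\frac{\partial u_0}{\partial x_1}(\e)\Big)^{2}\CS .
\]
\end{Theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{AFT}. There it is
assumed in addition that $\partial\Sigma$ is of class $C^{2,\alpha}$, that
$p$ is $C^1$ with integrability conditions on $\nabla p$, that $p$
vanishes near the junction but not identically in $D^-$, and that
$\frac{\partial u_0}{\partial x_1}(\e)\neq0$. We use none of these
conditions.

Since discontinuous weights are allowed, the two theorems can be applied
to one chamber at a time. This gives the asymptotic statements of
\cite[Theorems 1.3--1.5]{AFT} on the resonant case (we do not discuss the
continuity in $\eps>0$ of the eigenfunctions). Throughout, $\kappa>0$ is
the square root of the first Dirichlet eigenvalue of the Laplacian on
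$\Sigma$.

\begin{Theorem}\label{t:reso}
Assume \eqref{eq:p} and that $p=0$ on $\mathcal C_\eps$ for small $\eps$.
Let $\lambda_0=\lambda_{\bar k}(\Omega^0)=\lambda_{\bar k+1}(\Omega^0)$ be a
simple eigenvalue on each of $D^\pm$, with normalized eigenfunctions
$u_0^\pm$ such that
\[
a_+:=\Big|\frac{\partial u_0^+}{\partial x_1}(\e)\Big|>
a_-:=\Big|\frac{\partial u_0^-}{\partial x_1}(\mathbf 0)\Big| .
\]
Then $\lambda_\eps^+=\lambda_{\bar k}(\Omega^\eps)$ and
$\lambda_\eps^-=\lambda_{\bar k+1}(\Omega^\eps)$ have normalized
eigenfunctions $v_\eps^\pm$ for which
\begin{gather}
\label{eq:reso1}
\lim_{\eps\to0^+}\frac{\lambda_0-\lambda_\eps^\pm}{\eps^N}
=\lim_{\eps\to0^+}\frac{\|v_\eps^\pm-u_0^\pm\|^2}{\eps^N}=a_\pm^2\,\CS,\\
\label{eq:reso2}
\int_{\{x_1<1/8\}}|\nabla v_\eps^+|^2dx
+\int_{\{x_1>7/8\}}|\nabla v_\eps^-|^2dx=O(e^{-\kappa/\eps})
\quad\text{as }\eps\to0^+.
\end{gather}
\end{Theorem}

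\subsection{References to the literature and comparison of methods}

The convergence of the spectrum is well known, see \cite{Daners}; we
include its short proof. The argument of \cite{AFT} for the sharp rate
estimates Rayleigh quotients from both sides, using pointwise bounds and
a blow-up analysis of the perturbed eigenfunctions. Felli and Ognibene
\cite{FO} treated higher vanishing orders on bounded domains by means of
a monotonicity formula. Their introduction also describes earlier
results obtained by matched asymptotic expansions.

The closest work, and the simplest approach we know of, is due to
Abatangelo and Ognibene \cite{AO}. They correct $u_0$ by a \emph{thin
torsion function}, insert the corrected function into Colin de
Verdi\`ere's lemma on small eigenvalues, and then perform a blow-up
analysis of the torsion function. Abstract expansions in terms of a
corrector were obtained by Kozlov \cite{Kozlov}, by Bisterzo and Siclari
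\cite{BS}, and by Bisterzo, Ognibene, Roychowdhury and Siclari
\cite{BORS}. To reach an explicit formula from them, one must still find
the asymptotics of the corrector. All these papers cover situations that
we do not consider.

In our proof of Theorems \ref{t:values} and \ref{t:functions} no
approximate eigenfunction is built, so there is no need to compare one
with $u_\eps$ through spectral projections or resolvent bounds. The
blow-up analysis is replaced by one inequality, \eqref{eq:cutoff} below,
which serves for both the upper and the lower bound.

Some ingredients are borrowed. Identity \eqref{eq:identity}, and its use
in relating eigenvalue errors to energy errors, are classical for
Galerkin methods \cite{SF,BO}. Here we regard $(\lambda_0,u_0)$ as a
Galerkin approximation of $(\lambda_\eps,u_\eps)$. The square of the dual
norm in Lemma \ref{l:flux} is the thin torsional rigidity of \cite{AO}.
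Finally, compactness is commonly used to show that the mass of a
corrector is negligible with respect to its energy, see e.g.\
\cite[Appendix A]{AFHL}. We apply this device directly to $u_\eps-u_0$.

\section{Notation and preliminary lemmas}\label{sec:prelim}

We write $H_\eps=\Di{\Omega^\eps}$ for $\eps\geq0$, so that
$H_0\subset H_\eps$, and
\[
\langle u,v\rangle=\int_{\R^N}\nabla u\cdot\nabla v\,dx,\qquad
(u,v)_p=\int_{\R^N}puv\,dx,\qquad [v]_p=(v,v)_p^{1/2}.
\]
By the H\"older and Sobolev inequalities, $[v]_p\leq C\|v\|$ and, for
every $R>0$,
\[
[v]_p^2\leq\|p\|_{L^\infty}\int_{\{|x|<R\}}v^2dx
+C\|p\|_{L^{N/2}(\{|x|>R\})}\|v\|^2 .
\]
Rellich's theorem then gives
\begin{equation}\label{eq:compact}
v_n\rightharpoonup v\ \text{ in }\Di{\R^N}\quad\Longrightarrow\quad
[v_n-v]_p\to0 .
\end{equation}
Hence the numbers $1/\lambda_k(\Omega)$ are the nonzero eigenvalues of the
compact self-adjoint operator $K$ on $\Di{\Omega}$ defined by
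$\langle Ku,v\rangle=(u,v)_p$. In particular, $\lambda_k(\Omega)$ is the
minimum, over $k$-dimensional subspaces of $\Di{\Omega}$, of the maximum
of $\|v\|^2/[v]_p^2$.

\subsection{Compactness and convergence of the spectrum}

\begin{Lemma}\label{l:compact}
Let $\eps_n\to0^+$ and let $v_n\in H_{\eps_n}$ with $\|v_n\|$ bounded.
Along a subsequence, $v_n\rightharpoonup v$ in $\Di{\R^N}$ and
$[v_n-v]_p\to0$, for some $v\in H_0$.
\end{Lemma}

\begin{proof}
Take a weakly convergent subsequence and use \eqref{eq:compact}. The tubes
$\mathcal C_{\eps_n}$ shrink to a segment, so the limit $v$ vanishes a.e.\
in $\{0<x_1<1\}$. Thus $v$ has zero trace on the hyperplanes
$\partial D^\pm$, which means that $v\in H_0$.
\end{proof}

\begin{Lemma}\label{l:spectrum}
Let $p\not\equiv0$ in $\Omega^0$ and $k\geq1$. Then
$\lambda_k(\Omega^\eps)\leq\lambda_k(\Omega^0)$, and
$\lambda_k(\Omega^\eps)\to\lambda_k(\Omega^0)$ as $\eps\to0^+$.
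\end{Lemma}

\begin{proof}
The inequality follows from $H_0\subset H_\eps$ and the min-max
principle. Suppose that $\eps_n\to0^+$ and
$\lambda_k(\Omega^{\eps_n})\to\mu$. Choose the first $k$ eigenfunctions on
$\Omega^{\eps_n}$ to be orthonormal for $(\cdot,\cdot)_p$. By Lemma
\ref{l:compact}, along a subsequence they converge weakly to $k$
functions in $H_0$ which are still orthonormal for $(\cdot,\cdot)_p$. By
weak lower semicontinuity, $\|v\|^2\leq\mu[v]_p^2$ on the span of these
limits. Hence $\lambda_k(\Omega^0)\leq\mu$.
\end{proof}

\subsection{A force acting on the junction}

\begin{Lemma}\label{l:flux}
Let $g:\R^{N-1}\to\R$ be continuous and let
$\mathcal F_\eps(v)=\int_{\eps\Sigma}g(x')v(1,x')\,dx'$. Then the norm of
$\mathcal F_\eps$ in the dual space $H_\eps^\star$ satisfies
\[
\lim_{\eps\to0^+}\eps^{-N}\|\mathcal F_\eps\|_{H_\eps^\star}^2=g(0)^2\,\CS .
\]
\end{Lemma}

\begin{proof}
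For an open set $\Omega$, put
\[
M_\eps(\Omega)=\sup\Big\{\int_{\eps\Sigma}v(1,x')\,dx':
v\in\Di{\Omega},\ \|v\|\leq1\Big\}.
\]
By the trace inequality this is finite, and it is enough to take
$v\in C_{\rm c}^\infty(\Omega)$. Maximizing along lines through the origin
in \eqref{eq:compliance} shows that $\CS=M_1(\widetilde D)^2$. Let
$\widetilde D_\eps=D^+\cup((-\infty,1]\times\eps\Sigma)$. The map
$v\mapsto\eps^{1-N/2}v(\e+(\cdot-\e)/\eps)$ is an isometry of
$\Di{\widetilde D}$ onto $\Di{\widetilde D_\eps}$, and a change of
variables gives
\[
M_\eps(\widetilde D_\eps)^2=\eps^N\CS .
\]

The sets $\Omega^\eps$ and $\widetilde D_\eps$ coincide in $\{x_1>0\}$. Fix
a smooth $\eta=\eta(x_1)$ with $0\leq\eta\leq1$, $|\eta'|\leq3$, $\eta=0$
for $x_1\leq\frac14$, and $\eta=1$ for $x_1\geq\frac34$. If $v$ is a test
function on either set, then $\eta v$ is a test function on both, and it
agrees with $v$ on $\{x_1=1\}$. The Poincar\'e inequality on the sections
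of the tube gives
\begin{equation}\label{eq:cutoff}
\|\eta v\|\leq\|v\|+3\|v\|_{L^2(\mathcal C_\eps)}
\leq(1+3\eps/\kappa)\|v\| .
\end{equation}
So each of $M_\eps(\Omega^\eps)$ and $M_\eps(\widetilde D_\eps)$ is at most
$1+3\eps/\kappa$ times the other, and
$\eps^{-N}M_\eps(\Omega^\eps)^2\to\CS$.

Finally, if $v\in H_\eps$, then $|v|\in H_\eps$ has the same norm.
Therefore $\int_{\eps\Sigma}|v(1,x')|\,dx'\leq M_\eps(\Omega^\eps)\|v\|$, and
\[
\Big|\,\|\mathcal F_\eps\|_{H_\eps^\star}-|g(0)|M_\eps(\Omega^\eps)\Big|
\leq M_\eps(\Omega^\eps)\sup_{\eps\Sigma}|g-g(0)|=o(\eps^{N/2}).\qedhere
\]
\end{proof}

\begin{remark}
The lemma does not depend on the chambers being half-spaces. Suppose only
that $\Omega^\eps$ and $\widetilde D_\eps$ coincide in a fixed ball
$B(\e,r)$. Take $\eta=1$ for $|x-\e|\leq\sqrt\eps$, $\eta=0$ for
$|x-\e|\geq r/2$, and $\eta$ affine in $\log|x-\e|$ in between. Hardy's
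inequality then gives \eqref{eq:cutoff} with the factor
$1+O(1/|\log\eps|)$, which is enough.
\end{remark}

\section{Proof of Theorems \ref{t:values} and \ref{t:functions}}

Set $w_\eps=u_\eps-u_0\in H_\eps$ and $\delta_\eps=\lambda_0-\lambda_\eps$.
By Lemma \ref{l:spectrum}, $\delta_\eps\geq0$ and $\delta_\eps\to0$.

\smallskip\noindent\textbf{Step 1:} two identities.
The quadratic form $v\mapsto\|v\|^2-\lambda_\eps[v]_p^2$ on $H_\eps$ has
$u_\eps$ in its kernel. It thus takes the same value at $w_\eps$ and at
$u_0$, that is,
\begin{equation}\label{eq:identity}
\delta_\eps=\|w_\eps\|^2-\lambda_\eps[w_\eps]_p^2 .
\end{equation}
In particular $\delta_\eps\leq\|w_\eps\|^2$, and hence
\begin{equation}\label{eq:delta}
\delta_\eps\leq\sqrt{\delta_\eps}\,\|w_\eps\|=o(\|w_\eps\|).
\end{equation}
Let $\mathcal F_\eps$ be as in Lemma \ref{l:flux}, with
$g(x')=\frac{\partial u_0}{\partial x_1}(1,x')$. Green's formula in $D^+$
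gives $\langle u_0,v\rangle=\lambda_0(u_0,v)_p-\mathcal F_\eps(v)$ for
$v\in C^\infty_{\rm c}(\Omega^\eps)$, and by density for $v\in H_\eps$.
Subtracting this from $\langle u_\eps,v\rangle=\lambda_\eps(u_\eps,v)_p$, we
obtain
\begin{equation}\label{eq:w}
\langle w_\eps,v\rangle=\mathcal F_\eps(v)+\lambda_\eps(w_\eps,v)_p
-\delta_\eps(u_0,v)_p\qquad\text{for all }v\in H_\eps .
\end{equation}

\smallskip\noindent\textbf{Step 2:} the mass is negligible.
We claim that
\begin{equation}\label{eq:mass}
[w_\eps]_p=o(\|w_\eps\|)\quad\text{as }\eps\to0^+ .
\end{equation}
Otherwise there are $c>0$ and $\eps_n\to0^+$ such that $w_{\eps_n}\neq0$ and
$z_n=w_{\eps_n}/\|w_{\eps_n}\|$ satisfies $[z_n]_p\geq c$. By Lemma
\ref{l:compact}, we may assume that $z_n\rightharpoonup z\in H_0$ and
$[z_n-z]_p\to0$, so that $z\neq0$.

Fix $v\in H_0$. Its trace on $\{x_1=1\}$ is zero, so
$\mathcal F_\eps(v)=0$. Dividing \eqref{eq:w} by $\|w_{\eps_n}\|$ and using
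\eqref{eq:delta}, we find in the limit
$\langle z,v\rangle=\lambda_0(z,v)_p$. By \eqref{eq:simple}, $z=tu_0$ for
some $t\neq0$. On the other hand, $(z_n,u_{\eps_n}+u_0)_p=0$ because both
eigenfunctions are normalized, while $(u_0,u_{\eps_n}+u_0)_p\geq1$ by the
choice of sign. Therefore
\[
|t|\leq|(z,u_{\eps_n}+u_0)_p|=|(z-z_n,u_{\eps_n}+u_0)_p|
\leq2[z-z_n]_p\to0,
\]
a contradiction.

\smallskip\noindent\textbf{Step 3:} conclusion.
The functional $\langle w_\eps,\cdot\rangle$ has norm $\|w_\eps\|$ in
$H_\eps^\star$. Hence \eqref{eq:w}, \eqref{eq:delta} and \eqref{eq:mass} give
\[
\Big|\,\|w_\eps\|-\|\mathcal F_\eps\|_{H_\eps^\star}\Big|
\leq C\big(\lambda_0[w_\eps]_p+\delta_\eps\big)=o(\|w_\eps\|).
\]
Thus $\|w_\eps\|=(1+o(1))\|\mathcal F_\eps\|_{H_\eps^\star}$, and Lemma
\ref{l:flux} yields Theorem \ref{t:functions}. By \eqref{eq:identity} and
\eqref{eq:mass}, $\delta_\eps=(1+o(1))\|w_\eps\|^2$, which yields Theorem
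\ref{t:values}.\qed

\section{Application to the resonant case}

\begin{proof}[Proof of Theorem \ref{t:reso}]
Let $p^\pm$ be equal to $p$ in $D^\pm$ and to $0$ elsewhere. Since
$\sigma_{p^+}(D^-)=\emptyset$, Theorems \ref{t:values} and
\ref{t:functions} apply to the weight $p^+$. After the reflection
$x_1\mapsto1-x_1$, they also apply to $p^-$. We obtain eigenvalues
$\mu_\eps^\pm\leq\lambda_0$ and normalized eigenfunctions $u_\eps^\pm$ on
$\Omega^\eps$, for the weights $p^\pm$, such that
\begin{equation}\label{eq:one}
\lim_{\eps\to0^+}\frac{\lambda_0-\mu_\eps^\pm}{\eps^N}
=\lim_{\eps\to0^+}\frac{\|u_\eps^\pm-u_0^\pm\|^2}{\eps^N}=a_\pm^2\,\CS .
\end{equation}
We show that these are exponentially close to eigenpairs for $p$.

\smallskip\noindent\textbf{Step 1:} decay along the tube.
We use the classical Saint-Venant argument. Let $u=u_\eps^+$ and
$E(t)=\int_{\{x_1<t\}}|\nabla u|^2dx$. For $0<t<t+h<1$, test the equation
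of $u$ with $\phi(x_1)u$, where $\phi=1$ on $(-\infty,t]$, $\phi=0$ on
$[t+h,+\infty)$, and $\phi$ is affine in between. Since $p^+\phi=0$, the
Poincar\'e inequality on the sections gives
\[
E(t)\leq\int\phi|\nabla u|^2dx
=\frac1h\int_{\{t<x_1<t+h\}}u\,\frac{\partial u}{\partial x_1}\,dx
\leq\frac{\eps}{2\kappa}\,\frac{E(t+h)-E(t)}{h}.
\]
Hence $E\leq\frac{\eps}{2\kappa}E'$ a.e.\ in $(0,1)$. As $E$ is absolutely
continuous and $E(1)\leq\|u\|^2\leq\lambda_0$,
\begin{equation}\label{eq:decay}
E(t)\leq\lambda_0e^{-2\kappa(1-t)/\eps}\qquad\text{for }0\leq t\leq1 .
\end{equation}
The reflected estimate holds for $u_\eps^-$.

\smallskip\noindent\textbf{Step 2:} comparison of the eigenpairs.
Let $K$ be the operator of Section \ref{sec:prelim} on $H_\eps$, for the
weight $p$. For small $\eps$ we have $p=p^++p^-$ in $\Omega^\eps$, so that
\[
\big\langle Ku_\eps^\pm-u_\eps^\pm/\mu_\eps^\pm,v\big\rangle
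=\int_{D^\mp}pu_\eps^\pm v\,dx\qquad\text{for all }v\in H_\eps .
\]
The H\"older inequality, the Sobolev inequality in a half-space, and
\eqref{eq:decay} with $t=0$ give
\begin{equation}\label{eq:residual}
\|Ku_\eps^\pm-u_\eps^\pm/\mu_\eps^\pm\|=O(e^{-\kappa/\eps}).
\end{equation}
Since $\|u_\eps^\pm\|^2=\mu_\eps^\pm\to\lambda_0$, each of the numbers
$1/\mu_\eps^\pm$ lies within $O(e^{-\kappa/\eps})$ of the spectrum of $K$. By
Lemma \ref{l:spectrum}, $\lambda_\eps^+\leq\lambda_\eps^-$ are the only
eigenvalues on $\Omega^\eps$ in a fixed neighborhood of $\lambda_0$. By
\eqref{eq:one}, $\mu_\eps^--\mu_\eps^+\geq c\eps^N$ for some $c>0$. It
follows that
\begin{equation}\label{eq:close}
\lambda_\eps^\pm=\mu_\eps^\pm+O(e^{-\kappa/\eps}).
\end{equation}
Moreover, $1/\lambda_\eps^\pm$ is a simple eigenvalue of $K$, and the rest
of the spectrum is at distance at least $c'\eps^N$ from $1/\mu_\eps^\pm$,
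with $c'>0$.

Write $u_\eps^\pm=t_\pm v_\eps^\pm+r_\pm$, where $v_\eps^\pm$ is a normalized
eigenfunction for $\lambda_\eps^\pm$, $t_\pm\geq0$, and
$\langle r_\pm,v_\eps^\pm\rangle=0$. By \eqref{eq:residual} and the spectral
theorem, $\|r_\pm\|=O(\eps^{-N}e^{-\kappa/\eps})$. From
$\mu_\eps^\pm=t_\pm^2\lambda_\eps^\pm+\|r_\pm\|^2$ and \eqref{eq:close} we get
$t_\pm=1+O(e^{-\kappa/\eps})$. Hence
\[
\|v_\eps^\pm-u_\eps^\pm\|=O(\eps^{-N}e^{-\kappa/\eps}).
\]
Together with \eqref{eq:one} and \eqref{eq:close}, this proves
\eqref{eq:reso1}. Together with \eqref{eq:decay} at $t=1/8$ and its
reflected version, it proves \eqref{eq:reso2}.
\end{proof}

\end{document}
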